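\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Park}{\mathrm{Park}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\spn}{\mathrm{span}}

\title{Extending the parking space one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berget and Rhoades proved that the $S_{n+1}$-module $V_n$ spanned by
  the slim subgraphs of $K_{n+1}$ restricts to the parking
  representation of $S_n$, and they determined the restriction in each
  degree. We give a short, self-contained proof of their theorem. By
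  deleting and contracting an edge at the root, we show that the slim
  subgraph space of a rooted graph is a complement to its parking
  ideal. No term order, explicit spanning set indexed by Dyck paths,
  or dimension formula is needed. The same argument gives the
  bivariate version of the theorem and its analogue for every graph.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

The subject of this paper is a theorem of Berget and Rhoades
\cite{BR}: the permutation representation $\Park_n$ of $S_n$ on
parking functions is the restriction of a graded $S_{n+1}$-module
$V_n$, whose graded pieces decompose over $S_n$ according to the area
of Dyck paths. We reprove this result, recalled as
Theorem~\ref{maintheorem}, in its full graded form. It will be read
off from Theorem~\ref{complement}, which splits a polynomial ring into
a copy of $V_n$ and a monomial ideal.

The original proof attaches a polynomial to each Dyck path, establishes
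a triangularity property of these polynomials in graded reverse
lexicographic order, and finishes with the dimension formula of
Postnikov and Shapiro \cite{PS}. All three steps can be dropped if one
forgets the symmetric group until the very end. The splitting makes
sense for any rooted graph, and in that generality it follows by
induction on the number of edges, using only division by a variable and
the degree of a polynomial in one variable. The proof quotes no outside
result. Its ingredients do have a history, which is described at the
end of Section~\ref{sec:main}.

\section{Background and Main Results}
\label{sec:main}

Fix $n \geq 1$ and write $[n] := \{1, \dots, n\}$. A {\it parking
function of size $n$} is a sequence of $n$ positive integers whose
$i^{th}$ smallest entry is at most $i$, for every $i$. The group $S_n$
permutes the positions in such a sequence, and $\Park_n$ denotes the
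resulting permutation module over $\CC$. For a partition $\lambda$ of
$n$, let $M^{\lambda}$ be the permutation module on the cosets of the
Young subgroup $S_{\lambda_1} \times S_{\lambda_2} \times \cdots$.

A {\it Dyck path of size $n$} travels from $(0,0)$ to $(n,n)$ by unit
north and east steps without passing below the line $y = x$. Given
such a path $D$, number its north steps $1, \dots, n$ from the top
down, and let $\mu_s(D)$ count the east steps taken before the north
step numbered $s$. That north step starts at height $n-s$, so
$D \mapsto \mu(D)$ is a bijection onto the integer sequences with
\begin{equation}
\label{staircase}
\mu_1 \geq \dots \geq \mu_n \geq 0 \quad \text{and} \quad
\mu_s \leq n-s \quad \text{for all $s \in [n]$.}
\end{equation}
As in \cite{BR}, we set $\area(D) := \mu_1(D) + \dots + \mu_n(D)$ and
let $\lambda(D)$ be the partition of $n$ formed by the lengths of the
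maximal runs of north steps. The parts of $\lambda(D)$ are thus the
multiplicities of the distinct entries of $\mu(D)$, zero included.

Our graphs are finite and may have loops and multiple edges. A
subgraph $G$ of a graph $H$ is a set of edges of $H$. It is {\it slim}
if $H - G$, which keeps all the vertices of $H$, is connected. With one
variable $x_i$ for each vertex $i$, the {\it weight} of $G$ is
\begin{equation}
p(G) := \prod_{ij \in G} (x_i - x_j).
\end{equation}
A loop contributes the factor $0$. The sign of $p(G)$ depends on how
the ends of each edge are ordered, and will never matter.

\begin{defn}
Let $V_n \subset \CC[x_1, \dots, x_{n+1}]$ be the linear span of the
weights of the slim subgraphs of the complete graph $K_{n+1}$, and let
$V_n(k)$ be its homogeneous component of degree $k$.
\end{defn}

Relabeling vertices makes $V_n$ a graded $S_{n+1}$-module. We regard
$S_n$ as the stabilizer of $n+1$. The proofs of the three theorems
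below are all given in Section~\ref{proofs}.

\begin{theorem}[Berget--Rhoades]
\label{maintheorem}
For every $k \geq 0$,
\begin{equation}
\label{main-iso}
\Res^{S_{n+1}}_{S_n} V_n(k) \cong
\bigoplus_{\area(D) = k} M^{\lambda(D)},
\end{equation}
where $D$ ranges over Dyck paths of size $n$. Moreover,
$\Res^{S_{n+1}}_{S_n} V_n \cong \Park_n$.
\end{theorem}

There is also a version with two parameters $\ell, m \geq 1$. Form
$K_{n+1}^{(\ell,m)}$ from $K_{n+1}$ by giving multiplicity $\ell$ to
the edges at $n+1$ and multiplicity $m$ to the other edges, and let
$V_n^{(\ell,m)}$ be the span of the weights of its slim subgraphs. An
{\it $(\ell,m)$-Dyck path of size $n$} travels from $(1-\ell, 0)$ to
$(mn,n)$ without passing below $y = x/m$. The definitions of $\mu(D)$,
$\area(D)$, and $\lambda(D)$ carry over unchanged.

\begin{theorem}[Berget--Rhoades]
\label{extension}
For every $k \geq 0$, there is an isomorphism of $S_n$-modules
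\begin{equation}
V_n^{(\ell,m)}(k) \cong \bigoplus_{\area(D) = k} M^{\lambda(D)},
\end{equation}
where $D$ ranges over $(\ell,m)$-Dyck paths of size $n$. If $k < n$,
then $V_n^{(\ell,m)}(k)$ consists of all forms of degree $k$ in the
differences $x_i - x_j$.
\end{theorem}

We now state the result on which both theorems rest. Let $H$ be a
graph, not necessarily connected, with a distinguished {\it root}
vertex $r$, and let $N$ be the set of its other vertices. We work in
the ring
\begin{equation*}
P_H := \CC[x_i \,:\, i \in N], \qquad \text{with the convention $x_r = 0$.}
\end{equation*}
An edge {\it leaves} a set $I \subseteq N$ if exactly one of its two
ends lies in $I$. Let $d_H(I)$ be the number of edges leaving $I$, and
define a monomial of degree $d_H(I)$ by
\begin{equation}
c_H(I) := \prod_{\substack{ij \text{ an edge of } H \\ i \in I, \ j \notin I}} x_i.
\end{equation}

\begin{defn}
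The {\em slim subgraph space} and the {\em parking ideal} of the rooted
graph $H$ are
\begin{align*}
V_H &:= \spn \{ p(G) \,:\, \text{$G$ is slim in $H$} \} \subseteq P_H, \\
J_H &:= \langle c_H(I) \,:\, \emptyset \neq I \subseteq N \rangle \subseteq P_H.
\end{align*}
\end{defn}

\begin{theorem}
\label{complement}
For every rooted graph $H$, we have $P_H = V_H \oplus J_H$.
\end{theorem}

\begin{example}
Let $H = K_4$, rooted at $4$. The ideal $J_H$ is generated by the
$S_3$-orbits of $x_1^3$, $x_1^2 x_2^2$, and $x_1 x_2 x_3$. The
monomials outside it make up the orbits of
\begin{equation*}
1, \qquad x_1, \qquad x_1^2, \qquad x_1 x_2, \qquad x_1^2 x_2,
\end{equation*}
one orbit for each Dyck path of size $3$. The slim subgraph
$\{13, 14, 24\}$ has weight $(x_1 - x_3) x_1 x_2$, so
$x_1^2 x_2 = (x_1 - x_3) x_1 x_2 + x_1 x_2 x_3$ is an instance of the
splitting in Theorem~\ref{complement}.
\end{example}

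The space $V_H$ and the ideal $J_H$ were studied by Postnikov and
Shapiro \cite{PS}, who call the exponent vectors of the monomials
outside $J_H$ the {\it $H$-parking functions}. For $H = K_{n+1}$, the
projection $V_H \to P_H/J_H$ is the map used in \cite{BR}. Woodruff
\cite{Woodruff} recently showed that this projection is bijective for
complete bipartite graphs, again by triangularity and a dimension
count, and conjectured that the Berget--Rhoades theorem has an analogue
for all simple graphs. We return to this in
Section~\ref{sec:concluding}.

It is the proof of Theorem~\ref{complement}, more than its statement,
that we put forward. The statement can be extracted from
\cite[Theorem~3.1]{PS}, which says that the monomials outside $J_H$
form a basis modulo a certain ideal generated by powers of linear
forms, once $V_H$ is identified with the Macaulay inverse system of
that ideal (see \cite[Section~2]{RRT}). That route goes through a
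spanning theorem for deformations of monotone monomial ideals, an
enumeration of $H$-parking functions, and the dimension of an auxiliary
algebra. Another route, to the ungraded part of
Theorem~\ref{maintheorem}, combines orbit harmonics for break divisors
\cite{RRT} with the results of \cite{KST}.

Two known ideas enter our argument. The first is the
deletion--contraction recursion for parking functions at a root edge,
which appears in the language of chip firing in Merino's work
\cite{Merino} and for graphical parking functions in \cite{CMY};
Lemma~\ref{recursion} is this recursion. The second is to study spans
of products of linear forms through their degrees along lines, together
with deletion and contraction, as Ardila and Postnikov do in
\cite[Section~4]{AP}. Running the two recursions together at the same
edge is what makes all counting unnecessary.

\section{Proofs}
\label{proofs}

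Suppose that an edge $e$ of $H$ joins the root to a vertex $v \in N$.
Deleting $e$ gives a rooted graph $H - e$ with $P_{H-e} = P_H$.
Contracting $e$ merges $v$ into the root and gives a rooted graph
$H/e$, whose ring $P_{H/e} \subset P_H$ omits the variable $x_v$. Both
graphs have one edge fewer than $H$. Every $f \in P_H$ is uniquely of
the form
\begin{equation}
\label{division}
f = f_0 + x_v f_1, \qquad f_0 = f|_{x_v = 0} \in P_{H/e}, \quad f_1 \in P_{H-e}.
\end{equation}

\begin{lemma}
\label{recursion}
We have $f \in J_H$ if and only if $f_0 \in J_{H/e}$ and
$f_1 \in J_{H-e}$.
\end{lemma}

\begin{proof}
The edge $e$ leaves $I \subseteq N$ exactly when $v \in I$. Hence
\begin{equation}
\label{cuts}
\begin{aligned}
c_H(I) &= x_v \, c_{H-e}(I) && \text{if $v \in I$,} \\
c_H(I) &= c_{H-e}(I) = c_{H/e}(I) && \text{if $v \notin I$,}
\end{aligned}
\end{equation}
and in the second case $x_v$ does not occur. So a monomial free of
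$x_v$ lies in $J_H$ if and only if it lies in $J_{H/e}$, and a monomial
$x_v u$ lies in $J_H$ if and only if $u \in J_{H-e}$. This suffices,
since all three ideals are monomial.
\end{proof}

The next two lemmas are proved by induction on the number of edges. The
base case is that no edge joins the root to $N$. Then either $N$ is
empty, so that $V_H = P_H = \CC$ and $J_H = 0$, or $N$ is nonempty, so
that $d_H(N) = 0$, $c_H(N) = 1$, and $J_H = P_H$.

\begin{lemma}
\label{spanning}
We have $P_H = V_H + J_H$.
\end{lemma}

\begin{proof}
The base case is clear, so choose $e$ and $v$ as above. If $G$ is slim
in $H-e$, then $G \cup \{e\}$ is slim in $H$, with weight
$\pm x_v \, p(G)$. By induction and Lemma~\ref{recursion},
\begin{equation*}
x_v P_H = x_v V_{H-e} + x_v J_{H-e} \subseteq V_H + J_H.
\end{equation*}
If $G$ is slim in $H/e$, then the same edges form a slim subgraph of
$H$, and its weight in $H/e$ is obtained from its weight in $H$ by
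setting $x_v = 0$. Thus $V_{H/e} \subseteq V_H + x_v P_H$. By induction
and Lemma~\ref{recursion} again,
\begin{equation*}
P_{H/e} = V_{H/e} + J_{H/e} \subseteq V_H + x_v P_H + J_H = V_H + J_H.
\end{equation*}
Now apply \eqref{division}.
\end{proof}

To tell $V_H$ apart from $J_H$, we translate a set of variables. For
$I \subseteq N$ and $f \in P_H$, replace $x_i$ by $x_i + t$ for every
$i \in I$, and let $\deg_I f$ be the degree in $t$ of the result (with
$\deg_I 0 = -\infty$). Like any degree, $\deg_I$ is additive on
products, and its value on a sum is at most its largest value on a
summand.

\begin{lemma}
\label{degree}
If $f \in J_H$ is nonzero, then $\deg_I f \geq d_H(I)$ for some
nonempty $I \subseteq N$.
\end{lemma}

\begin{proof}
In the base case $N$ must be nonempty, and we take $I = N$. Otherwise
choose $e$ and $v$ as above and write $f = f_0 + x_v f_1$. By
Lemma~\ref{recursion}, $f_0 \in J_{H/e}$ and $f_1 \in J_{H-e}$.

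If $f_0 \neq 0$, induction gives a nonempty $I \subseteq N - \{v\}$
with $\deg_I f_0 \geq d_{H/e}(I) = d_H(I)$. As $v \notin I$, setting
$x_v = 0$ commutes with the translation, so
$\deg_I f \geq \deg_I f_0$.

If $f_0 = 0$, then $f = x_v f_1$, and induction gives a nonempty
$I \subseteq N$ with $\deg_I f_1 \geq d_{H-e}(I)$. On passing from
$f_1$ and $H-e$ to $f$ and $H$, both sides increase by $1$ if
$v \in I$, and neither changes if $v \notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complement}]
Let $I \subseteq N$ be nonempty. Translating the variables in $I$
changes the factor $x_i - x_j$ by $\pm t$ if the edge $ij$ leaves $I$,
and fixes it otherwise. A slim subgraph must omit some edge leaving
$I$, because its complement connects $I$ to the root. Therefore
$\deg_I f < d_H(I)$ for all $f \in V_H$. Lemma~\ref{degree} now shows
that $V_H \cap J_H = 0$, and Lemma~\ref{spanning} gives the rest.
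\end{proof}

It remains to bring back the symmetric group and list the monomials
outside $J_H$.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Take $H = K_{n+1}$, rooted at $n+1$. Setting $x_{n+1} = 0$ maps $V_n$
onto $V_H$, and the substitution $x_i \mapsto x_i - x_{n+1}$ undoes
this map. The ideal $J_H$ is generated by the monomials
$c_H(I) = \prod_{i \in I} x_i^{n+1-|I|}$, so it is homogeneous and
$S_n$-stable. By Theorem~\ref{complement}, the natural maps
\begin{equation}
\label{maps}
\Res^{S_{n+1}}_{S_n} V_n \longrightarrow V_H \longrightarrow P_H / J_H
\end{equation}
are isomorphisms of graded $S_n$-modules.

The monomials $x^a = x_1^{a_1} \cdots x_n^{a_n}$ outside $J_H$ form a
basis of $P_H/J_H$, and $S_n$ permutes this basis. Let $\mu$ be the
weakly decreasing rearrangement of $a$. Then $x^a$ is divisible by some
$c_H(I)$ with $|I| = s$ if and only if $\mu_s \geq n+1-s$. So
$x^a \notin J_H$ if and only if $\mu$ satisfies \eqref{staircase}. This
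says that $(a_1 + 1, \dots, a_n + 1)$ is a parking function, whence
$P_H/J_H \cong \Park_n$. It also says that the monomials $x^{\mu(D)}$
represent the orbits on our basis, one for each Dyck path $D$. The
monomial $x^{\mu(D)}$ has degree $\area(D)$, and its stabilizer is a
Young subgroup of type $\lambda(D)$. This proves \eqref{main-iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Repeat the last proof with $H = K_{n+1}^{(\ell,m)}$. Now
$c_H(I) = \prod_{i \in I} x_i^{\ell + m(n-|I|)}$, so $x^a \notin J_H$
if and only if $\mu_s \leq \ell - 1 + m(n-s)$ for all $s$. These
inequalities describe the sequences $\mu(D)$ of $(\ell,m)$-Dyck paths,
since the north step numbered $s$ starts at the point
$(\mu_s(D) + 1 - \ell, \, n-s)$. The isomorphism follows.

If $|I| = s \in [n]$, then $c_H(I)$ has degree at least
$s(n+1-s) \geq n$. So $J_H$ vanishes in each degree $k < n$, and $V_H$
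contains every form of degree $k$ by Theorem~\ref{complement}.
Substituting $x_i \mapsto x_i - x_{n+1}$ gives the last assertion.
\end{proof}

\section{Concluding Remarks}
\label{sec:concluding}

The isomorphisms \eqref{maps} are available for any connected graph
$H$. The span of the slim weights, taken before the root variable is
set to zero, is a graded module for the automorphism group of $H$.
The automorphisms fixing the root preserve $J_H$. By
Theorem~\ref{complement}, the restriction to this subgroup is the
permutation module on $H$-parking functions, graded by the sum of the
entries. This is the analogue for all graphs proposed in
\cite{Woodruff}, and it includes the bipartite theorem proved there.

The dimension formula, an input to the earlier proofs, is an output of
this one. Theorem~\ref{complement} and Lemma~\ref{recursion} give
$\dim V_H = \dim V_{H-e} + \dim V_{H/e}$. The number of spanning trees
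of $H$ obeys the same recursion, with the same values $1$ and $0$ in
the base case, so it equals $\dim V_H$.

We never divided by a scalar, and Section~\ref{proofs} is valid as
written with $\ZZ$ or any field in place of $\CC$. In particular, the
integer span of the slim weights of $K_{n+1}$ is an $S_{n+1}$-lattice
whose restriction to $S_n$ is the permutation lattice on parking
functions.

Choosing a root hides the larger symmetry group. For that reason our
argument does not address the separate result of \cite{BR} which
identifies the top degree of $V_n$, as an $S_{n+1}$-module, with a sign
twist of the Lie representation. It does single out a basis of $V_n$
that is permuted by $S_n$, namely the preimage of the monomial basis
under \eqref{maps}. The proof of Lemma~\ref{spanning} computes this
basis recursively, and it would be good to know it directly.

\begin{problem}
Find a closed formula for the element of $V_n$ which \eqref{maps} sends
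to a given monomial $x^a \notin J_{K_{n+1}}$, and describe the action
of the transposition $(n, n+1)$ in this basis.
\end{problem}

\begin{thebibliography}{9}

\bibitem{AP}
F. Ardila and A. Postnikov,
Combinatorics and geometry of power ideals,
{\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 4357--4384.

\bibitem{BR}
A. Berget and B. Rhoades,
Extending the parking space,
{\it J. Combin. Theory Ser. A} {\bf 123} (2014), 43--56.

\bibitem{CMY}
H. Chang, J. Ma, and Y.-N. Yeh,
Tutte polynomial and $G$-parking functions,
arXiv:0812.2817.

\bibitem{KST}
M. Konvalinka, R. Sulzgruber, and V. Tewari,
Trimming the permutahedron to extend the parking space,
{\it Algebr. Comb.} {\bf 4} (2021), no. 4; arXiv:2004.12093.

\bibitem{Merino}
C. Merino L\'opez,
Chip firing and the Tutte polynomial,
{\it Ann. Comb.} {\bf 1} (1997), 253--259.

\bibitem{PS}
A. Postnikov and B. Shapiro,
Trees, parking functions, syzygies, and deformations of monomial ideals,
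{\it Trans. Amer. Math. Soc.} {\bf 356} (2004), 3109--3142.

\bibitem{RRT}
M. Reineke, B. Rhoades, and V. Tewari,
Zonotopal algebras, orbit harmonics, and Donaldson--Thomas invariants
of symmetric quivers,
arXiv:2207.11861.

\bibitem{Woodruff}
D. Woodruff,
Extending the bipartite parking space,
arXiv:2608.14987.

\end{thebibliography}

\end{document}
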